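\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\step}[2]{\par\smallskip\noindent(#1) \textit{#2:}}

\title{A Symmetric Nonlocal Approximation of Burgers' Equation\\ Fails as Soon as a Shock Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlocal conservation laws with monotone one-sided averaging converge to the entropy solution as the kernel concentrates. For Burgers' equation, equivalently the Greenshields traffic model, it has been an open question whether a symmetric kernel still gives weak convergence for nonnegative data. We answer it negatively for the symmetric exponential kernel. For every smooth, uniformly positive datum, weak-star convergence to the entropy solution fails on every time interval that extends past the first shock. For periodic data the failure is quantitative and is not a mere loss of boundedness: the transported mass exceeds its local value by at least a multiple of the fourth power of the dissipated entropy, and the excess grows at least linearly in time. For an open set of periodic data, including $1+\frac12\sin 2\pi x$, the densities do not even converge to the entropy solution weakly as measures, uniformly in time. After a quadratic perturbation of the velocity, convergence in distributions fails for a compactly supported datum. The proofs for Burgers' equation couple the mass with a conserved quantity of first order and need no maximum principle.
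\end{abstract}

\noindent\textbf{Keywords:} nonlocal conservation laws, singular limit, symmetric kernels, entropy solutions, dispersive limit

\section{Introduction and Problem Statement}
We ask whether the entropy solution of Burgers' equation
\begin{equation}\label{eq:local}
\partial_t\rho+\partial_x\rho^2=0\quad\text{on }(0,T)\times\R,\qquad \rho(0,\cdot)=q_0\ge0,
\end{equation}
is selected by a nonlocal velocity that treats both directions alike. For $\eps\in(0,1]$, the nonlocal problem is
\begin{equation}\label{eq:nonlocal}
\begin{gathered}
\partial_tq_\eps+\partial_x(q_\eps W_\eps)=0\quad\text{on }(0,T)\times\R,\qquad q_\eps(0,\cdot)=q_0,\\
W_\eps\coloneqq\gamma_\eps*q_\eps,\qquad \gamma_\eps(x)\coloneqq\tfrac1{2\eps}\exp\big(-\tfrac{|x|}{\eps}\big).
\end{gathered}
\end{equation}
The substitution $x\mapsto t-x$ turns \eqref{eq:nonlocal} into the traffic model with Greenshields velocity $1-W_\eps$.

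Write $W_\eps=\frac12(W_-+W_+)$, where $W_-$ and $W_+$ are the exponential averages to the left and to the right. Keimer and Pflug \cite{KP26} proved that a velocity $V(W_-,W_+)$ yields the entropy solution, weak-star in $L^\infty$, if $V$ is nondecreasing in the first and nonincreasing in the second argument. For convex fluxes they also estimated the error in $L^\infty((0,T);W^{-1,\infty}(\R))$. Their theorem covers $V(a,b)=\frac{a+b}2+\lambda(a-b)$ with $\lambda\ge\frac12$. Problem \eqref{eq:nonlocal} is the case $\lambda=0$, with no directional bias.

Let $q_0$ be smooth and uniformly positive, and let $T_*$ be the time at which $\rho$ forms its first shock. We prove the following for \emph{every} $T>T_*$.
\begin{enumerate}
\item For every such datum, no subsequence of $q_\eps$ or $W_\eps$ converges to $\rho$ weak-star in $L^\infty((0,T)\times\R)$ (Theorem~\ref{theo:weakstar}).
\item For every such datum on the ring $\T=\R/\mathbb Z$, the nonlocal flux has the wrong mean (Theorem~\ref{theo:gap}):
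\[
\liminf_{\eps\to0}\int_0^T\!\!\int_\T\big(q_\eps W_\eps-\rho^2\big)\dd x\dd t\ \ge\ c\,\Big(\int_\T q_0\log q_0-\int_\T\rho(T)\log\rho(T)\Big)^4>0 .
\]
In traffic terms, the vehicles cover strictly less distance than the local model predicts. For $T<T_*$ both density and flux converge, so the threshold $T_*$ is sharp.
\item If a periodic datum drops by a factor larger than $\sqrt3$ somewhere away from its steepest descent, then (Theorem~\ref{theo:measures})
\[
\liminf_{\eps\to0}\|q_\eps-\rho\|_{L^\infty((0,T);W^{-1,\infty}(\T))}>0 .
\]
\end{enumerate}
For the velocity $W_\eps+\beta W_\eps^2$ with any $\beta>0$, we also give a compactly supported datum for which no subsequence converges to the entropy solution in distributions (Theorem~\ref{theo:quadratic}). What remains open is stated in Remark~\ref{rem:scope}.

The difficulty is that no bound on $q_\eps$ or $W_\eps$ in any $L^p$, $p>1$, is known uniformly in $\eps$. The entropy $q\log q$ is conserved by \eqref{eq:nonlocal} and dissipated by shocks, but this does not contradict weak convergence. The surplus could be stored in oscillations of wavelength much smaller than $\eps$, which the kernel does not see, or in tall peaks of vanishing mass. We exclude the oscillations with a second conserved quantity. We then show that its flux is positive up to controlled terms. On the ring, this forces peaks that store entropy to carry a nonvanishing mass flux, and a large drop in density makes that flux visible.

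\subsection{Earlier Work on the Singular Limit}
The general question of the local limit was posed in \cite{ACT} on the basis of numerical experiments. Three lines of work are relevant here.

\textbf{The first line} concerns monotone one-sided kernels, for which a maximum principle holds. Convergence was proved for the exponential kernel in \cite{BS,CCDKP}, for convex kernels in \cite{CCMS}, by compensated compactness in \cite{CDH}, and for general fluxes through Hamilton--Jacobi equations in \cite{KP26}.

\textbf{The second line} concerns even kernels. Zumbrun \cite{Zumbrun} identified the nonlocal Burgers equation as a dispersive regularization and proved convergence while the local solution is smooth. The closest earlier work is that of Colombo, Crippa and Spinolo \cite{CCS}, who gave three counterexamples. Two of them exclude weak convergence, one with a sign-changing datum and one with a one-sided kernel. The third has an even kernel and a nonnegative datum. It uses the conservation of $q\log q$ and excludes only \emph{strong} convergence in $L^p$, $p>1$; see \cite{CCGS} for numerics. Whether symmetric kernels still converge in the sense of measures is raised in \cite[Sec.~6]{CCDKP}, and two-sided kernels appear among the open problems of \cite{FGKP,KP23}.

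\textbf{The third line} concerns dispersive equations. The zero-dispersion limit of the Korteweg--de Vries equation is not the entropy solution \cite{LL}, and the idea of detecting such behavior through surplus conserved quantities goes back to Lax \cite{Lax}. Equation \eqref{eq:nonlocal} is the member $b=1$ of the $b$-family of peakon equations \cite{DHH,HS}. It is not one of the integrable members $b=2,3$. The first-order conserved quantity we use is known for that family \cite{DHH}. Pairing the primitive of one conserved density with another is the classical device behind the div--curl lemma \cite{Tartar}, and we also use the relative entropy method \cite{Dafermos}. The new ingredients are the flux decomposition \eqref{eq:Fsplit}, the entropy inequality \eqref{eq:entropy}, and the two-sided bound \eqref{eq:twosided}.

\subsection{Outline of the Manuscript}
Section~\ref{sec:existence} collects standard facts on the local and nonlocal problems. Section~\ref{sec:conserved} derives the conservation laws and the estimates that follow from them. Section~\ref{sec:limit} proves the nonconvergence results, with the quadratic velocity treated in Section~\ref{sec:quadratic}. Section~\ref{sec:gap} estimates the flux defect.

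\section{Local and Nonlocal Solutions and Their Primitives}\label{sec:existence}
Except in Section~\ref{sec:quadratic}, we work under the following assumption.

\begin{ass}[initial datum]\label{ass}
The datum $q_0\in C^2(\R)$ is bounded together with its first two derivatives, and $0<\qmin\le q_0\le\qmax$. Moreover, $\inf q_0'<0$, and we set $T_*\coloneqq1/(2\sup(-q_0'))$.
\end{ass}

``Periodic'' means $1$-periodic. In that case integrals in $x$ are over $\T$, and $M\coloneqq\int q_0$. Constants $c,C>0$ never depend on $\eps$. With $Q_0(x)\coloneqq\int_0^xq_0$, the entropy solution of \eqref{eq:local} is $\rho=\partial_xQ$, where
\begin{equation}\label{eq:hopflax}
Q(t,x)=\min_{y\in\R}\Big(Q_0(y)+\frac{(x-y)^2}{4t}\Big),\qquad\partial_tQ=-\rho^2 .
\end{equation}
Let $\Omega$ be the set of points of $[0,\infty)\times\R$ near which $\rho$ is $C^2$.

\begin{theo}[properties of the entropy solution]\label{theo:local}
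We have $\qmin\le\rho\le\qmax$, and the following holds.
\begin{enumerate}
\item The set $\Omega$ contains $[0,T_*)\times\R$ and all points $(T_*,y+2T_*q_0(y))$ with $q_0'(y)>\inf q_0'$. In $\Omega$ we have $\partial_t(1/\rho)=\partial_x(2\log\rho)$.
\item For no $T>T_*$ does $\partial_t(\rho\log\rho)+\partial_x(\rho^2\log\rho+\frac12\rho^2)$ vanish on $(0,T)\times\R$.
\item Let $q_0$ be periodic. Then $\rho(t)$ is bounded in $BV(\T)$ and Lipschitz in $t$ with values in $L^1(\T)$, and $|\rho(t)-M|\le1/(2t)$. The dissipated entropy
\[
\Delta(t)\coloneqq\int q_0\log q_0-\int\rho(t)\log\rho(t)
\]
is bounded, Lipschitz and nondecreasing, and it vanishes exactly for $t\le T_*$.
\end{enumerate}
\end{theo}
\begin{proof}
These facts are classical \cite[Chaps.~6 and 11]{Dafermos}, and we recall the reasons for the first two. A minimizer in \eqref{eq:hopflax} solves $y+2tq_0(y)=x$. Near the points listed, this equation has a unique, nondegenerate solution, so the implicit function theorem applies. If the expression in item 2 vanished, the $BV_\loc$ function $\rho$ would have no shocks, and $\rho(T-t,-x)$ would be an entropy solution as well. Ole\u{\i}nik's inequality in both directions would then bound $\partial_x\rho$ near $t=T_*$. This contradicts $\partial_x\rho=q_0'/(1+2tq_0')$ along characteristics.
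\end{proof}

\begin{theo}[existence and uniqueness (nonlocal)]
Problem \eqref{eq:nonlocal} has a unique solution on a maximal time interval. It is positive and $C^2$, and it continues as long as $W_\eps$ stays bounded. For periodic data it is global.
\end{theo}
\begin{proof}
Local existence and uniqueness follow from the standard fixed-point argument for the characteristics \cite{KP17}, \cite[Sec.~2]{KP26}, which uses no monotonicity. The exponential kernel satisfies
\begin{equation}\label{eq:elliptic}
W_\eps-\eps^2\partial_x^2W_\eps=q_\eps,\qquad W_\pm=W_\eps\pm\eps\partial_xW_\eps,\qquad\text{so that}\qquad|\eps\partial_xW_\eps|\le W_\eps .
\end{equation}
Along characteristics, $\frac{\mathrm d}{\mathrm dt}\log q_\eps=-\partial_xW_\eps$. Hence a bound on $W_\eps$ bounds $q_\eps$ from above and below on finite time intervals. By \eqref{eq:elliptic}, the derivatives $\partial_xq_\eps$ and $\partial_x^2q_\eps$ then solve linear equations with bounded coefficients along characteristics. For periodic data, the periodized kernel is at most $C/\eps$, so $W_\eps\le CM/\eps$.
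\end{proof}

The nonlocal primitive $Q_\eps$ is defined by $\partial_xQ_\eps=q_\eps$, $\partial_tQ_\eps=-q_\eps W_\eps$ and $Q_\eps(0,\cdot)=Q_0$.

\section{Conserved Quantities and Their Relation to the Flux}\label{sec:conserved}
\begin{notation}[abbreviations]
We write $q,W$ for $q_\eps,W_\eps$ and use subscripts for derivatives. Set
\begin{gather*}
\omega\coloneqq\frac{\eps W_x}W\in[-1,1],\qquad z\coloneqq\frac{\eps q_x}{q^2},\qquad e\coloneqq qz^2+\frac1q,\qquad F\coloneqq Wqz^2-\frac Wq-2\log q,\\
P\coloneqq\frac Wq\Big(\eps\partial_x\log\frac qW\Big)^2=\frac Wq(qz-\omega)^2,\qquad F_0\coloneqq P+(1-\omega^2)\frac Wq-2-2\log q .
\end{gather*}
The distance from $\rho$ is measured by the nonnegative functions
\begin{gather*}
\eta\coloneqq q\log\frac q\rho-q+\rho,\qquad
\E\coloneqq qz^2+\frac{(q-\rho)^2}{q\rho^2}=e-\frac1\rho+\frac{q-\rho}{\rho^2},\\
k\coloneqq(W-\rho)^2+W^2\omega^2=\tfrac12(W_--\rho)^2+\tfrac12(W_+-\rho)^2,\qquad d\coloneqq\min\{k,\sqrt k\}.
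\end{gather*}
Finally, $G\coloneqq F+1+2\log\rho$ and $j(s)\coloneqq\sqrt{1+s^2}-1$.
\end{notation}

\begin{lem}[two conservation laws]\label{lem:laws}
The solution of \eqref{eq:nonlocal} satisfies
\begin{align}
(q\log q)_t+\big(Wq\log q+\tfrac12W^2(1-\omega^2)\big)_x&=0,\label{eq:law1}\\
e_t+F_x&=0.\label{eq:law2}
\end{align}
Consequently,
\begin{equation}\label{eq:relative}
(e-1/\rho)_t+G_x=0\quad\text{in }\Omega .
\end{equation}
\end{lem}
\begin{proof}
We have $(q\log q)_t+(Wq\log q)_x=-qW_x$, and $qW_x=\frac12(W^2-\eps^2W_x^2)_x$ by \eqref{eq:elliptic}. This is \eqref{eq:law1}. The operator $D\coloneqq\partial_t+W\partial_x$ commutes with $q^{-1}\partial_x$, and $D\log q=-W_x$. Therefore $Dz=-\eps W_{xx}/q=(1-W/q)/\eps$, and
\[
(qz^2)_t+(Wqz^2)_x=2qz\,Dz=2(\log q)_x+2W(1/q)_x .
\]
Adding $(1/q)_t=-W(1/q)_x+W_x/q$ gives \eqref{eq:law2}. Theorem~\ref{theo:local} then gives \eqref{eq:relative}.
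\end{proof}

The next lemma contains the algebra behind all results on Burgers' equation. The flux $F$ has no sign, but up to a small derivative it controls $P$. In turn, $P$ controls the entropy that is lost by averaging.

\begin{lem}[pointwise relations]\label{lem:pointwise}
We have
\begin{align}
qW&=W^2(1+\omega^2)-\eps(W^2\omega)_x,\label{eq:flux}\\
qW\omega^2&=W^2\big(\omega^2-\tfrac13\omega^4\big)-\tfrac\eps3(W^2\omega^3)_x,\label{eq:quartic}\\
F&=F_0-2\eps(W\omega/q)_x,\qquad F_0+2+2q\ge P\ge0,\label{eq:Fsplit}\\
qF-qWe&=-2W-2q\log q,\label{eq:cross}\\
q\log q&\le W\log W+W\omega^2+\sqrt{qW\omega^2\,P}-\eps\big(W\omega(1+\log q)\big)_x.\label{eq:entropy}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:elliptic}, $\eps W_x=W\omega$ and $\eps(W\omega)_x=W-q$. Differentiating $W\cdot W\omega$ and $(W\omega)^3/W$ gives \eqref{eq:flux} and \eqref{eq:quartic}. Likewise,
\[
\eps(W\omega/q)_x=W/q-1-W\omega z .
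\]
Together with $P=Wqz^2-2W\omega z+W\omega^2/q$, this gives the identity in \eqref{eq:Fsplit}. The inequality there follows from $|\omega|\le1$ and $\log q\le q$. Identity \eqref{eq:cross} is immediate from the definitions. Finally, by convexity,
\[
q\log q-W\log W\le(q-W)(1+\log q)=W\omega\,qz-\eps\big(W\omega(1+\log q)\big)_x ,
\]
and $W\omega\,qz=W\omega^2+W\omega(qz-\omega)\le W\omega^2+\sqrt{qW\omega^2P}$.
\end{proof}

\begin{lem}[control of the nonlocal terms]\label{lem:d}
Suppose that $\int_x^{x+1}q(t,y)\dd y$ is bounded uniformly in $x$, $t\le T$ and $\eps$. Then for every nonnegative $\theta\in C_c([0,T]\times\R)$ and all intervals $I_\eps\subset[0,T]$,
\[
\int_{I_\eps}\!\int\theta\,d\le C\int_{I_\eps}\!\int\theta\,\E+o(1)\qquad\text{as }\eps\to0,
\]
where $C$ depends only on $\qmin$ and $\qmax$.
\end{lem}
\begin{proof}
The function $j$ is convex, $1$-Lipschitz and comparable to $\min\{s^2,|s|\}$. Hence $j(q-\rho)\le C\E$, and Jensen's inequality gives
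\[
d\le C\big(j(W_--\rho)+j(W_+-\rho)\big)\le C\gamma_\eps*j(q-\rho)+C\int\gamma_\eps(h)\,|\rho(t,x-h)-\rho(t,x)|\dd h .
\]
The last term tends to zero in $L^1_\loc$. In the first, move the convolution onto $\theta$ and use $\sum_{n\in\mathbb Z}\sup_{[0,T]\times[n,n+1]}|\gamma_\eps*\theta-\theta|\to0$.
\end{proof}

\begin{lem}[estimates for periodic data]\label{lem:periodic}
Let $q_0$ be periodic. Then $\int q$, $\int q\log q$ and $\int e$ are constant in time and bounded in $\eps$, and $\eps\|W\|_{L^\infty((0,\infty)\times\T)}\to0$. Moreover, with $C$ depending only on $q_0$:
\begin{enumerate}
\item Let $\Psi\in C^2(\R)$ be such that $\Psi(x)-Mx$ is periodic and $\qmin\le\Psi'\le\qmax$. For every bounded time interval $I$,
\begin{equation}\label{eq:interaction}
\int_I\!\int\big(P+|F_0|\big)\le C\|Q_\eps-\Psi\|_{L^\infty(I\times\R)}+C|I|\big(1+\eps\|W\|_\infty\|\Psi''\|_\infty\big).
\end{equation}
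\item With $K(t)\coloneqq\int k$, we have for all $t$
\begin{equation}\label{eq:key}
\Delta(t)\le C\big(K(t)+K(t)^{1/2}\big)+\Big(K(t)\int P(t)\Big)^{1/2}.
\end{equation}
This remains true if $\rho$ is replaced by the constant $M$ in the definitions of $\Delta$ and $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Conservation follows from Lemma~\ref{lem:laws}, and $\int e=\int1/q_0+O(\eps^2)$. For $\Lambda>1$,
\[
W\le\Lambda+\frac C\eps\int_{\{q>\Lambda\}}q\le\Lambda+\frac C{\eps\log\Lambda}.
\]
The choice $\Lambda=\eps^{-1/2}$ shows that $\eps\|W\|_\infty\to0$.

The function $Q_\eps-\Psi$ is periodic. By \eqref{eq:law2}, \eqref{eq:cross} and \eqref{eq:Fsplit},
\[
\frac{\mathrm d}{\mathrm dt}\int(Q_\eps-\Psi)e=\int\big(qF-qWe-\Psi'F\big)=-2M-2\int q_0\log q_0-\int\Psi'F_0-2\eps\int\Psi''\frac{W\omega}q .
\]
Integrate over $I$, and use $\int1/q\le\int e\le C$ and the inequality in \eqref{eq:Fsplit}. This proves \eqref{eq:interaction}.

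Next, integrate \eqref{eq:entropy} over $\T$. We have $W\omega^2\le\sqrt k$, and $\int qW\omega^2\le K$ by \eqref{eq:quartic}. Also,
\[
W\log W-\rho\log\rho\le(1+\log\rho)(W-\rho)+(W-\rho)^2/\rho .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:key}. Only the bounds $\qmin\le\rho\le\qmax$ were used, so the same proof applies to $M$.
\end{proof}

\section{Failure of the Singular Limit}\label{sec:limit}
We begin with the topology in which the monotone approximations of \cite{KP26} converge.

\begin{theo}[no weak-star convergence past the first shock]\label{theo:weakstar}
Let Assumption~\ref{ass} hold, and let $T>T_*$. There is no sequence $\eps\to0$ along which \eqref{eq:nonlocal} is solvable on $[0,T]$ and $q_\eps$ or $W_\eps$ converges to $\rho$ weak-star in $L^\infty((0,T)\times\R)$.
\end{theo}
\begin{proof}
Weak-star convergence of $q$ implies that of $W$. So suppose that $W\le N$ and $W\overset{*}{\rightharpoonup}\rho$.

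\step{a}{Local bounds} Since $q=W-\eps^2W_{xx}$, the mass of $q$ on unit intervals is uniformly bounded, and $q\to\rho$ when tested with functions in $C_c([0,T]\times\R)$. We have $|F|\le(N+2)e+2q$. Testing \eqref{eq:law2} with $\exp(-|x|)$ and applying Gronwall's lemma, we see that $e$ is bounded in $L^\infty((0,T);L^1_\loc(\R))$. The same holds for $P\le2Ne$ and for $\log q$.

\step{b}{Strong convergence in a region that extends past $T_*$} We have
\[
\Big|G+\frac{W+q-2\rho}\rho\Big|\le C_N(\E+d).
\]
Indeed, $Wqz^2\le N\E$, and the remaining terms vanish to second order at $(q,W)=(\rho,\rho)$. Away from that point they are $O(1+q+1/q)$, while $\E+d\ge c(1+q+1/q)$. Test \eqref{eq:relative} with $\phi\in C^1_c(\Omega\cap\{t<T\})$ and recall that $e-1/q_0=O(\eps^2)$ at $t=0$. By Lemma~\ref{lem:d}, there is $L>0$, independent of $\phi$, such that
\[
0\le\iint\big(\phi_t+L|\phi_x|\big)\E+o(1).
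\]
Since $q_0$ is bounded, $q_0'$ is not constant, so Theorem~\ref{theo:local} provides a point $(T_*,x_0)\in\Omega$. For small $\delta>0$, the function
\[
\phi(t,x)\coloneqq\Big(T_*+\delta-t-\frac{j(x-x_0)}{2L}\Big)_+^2
\]
is admissible, and $\phi_t+L|\phi_x|\le-\sqrt\phi$. Hence $\E\to0$ in $L^1_\loc(\{\phi>0\})$. Since $k\le C_Nd$, the same is true of $k$.

\step{c}{Convergence of the flux everywhere} Let $\bar k$ be a weak-star limit point of $k$. By \eqref{eq:flux}, $qW\to\rho^2+\bar k$ in distributions. Comparing \eqref{eq:nonlocal} with \eqref{eq:local} gives $\partial_x\bar k=0$. The set $\{\phi>0\}$ meets every time level below $T_*+\delta$, so $\bar k=0$ on $U\coloneqq(0,T_*+\delta)\times\R$. Thus $W\to\rho$ and $W\omega\to0$ in $L^2_\loc(U)$.

\step{d}{Convergence of the entropy} Let $0\le\theta\in C_c^\infty(U)$. By \eqref{eq:quartic}, $\iint\theta\,qW\omega^2\to0$. Then \eqref{eq:entropy} and step (a) give
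\[
\limsup_{\eps\to0}\iint\theta\,q\log q\le\iint\theta\,\rho\log\rho .
\]
In particular, $q$ is locally equi-integrable and converges weakly in $L^1_\loc(U)$. The last inequality therefore says that $\eta\to0$ in $L^1_\loc(U)$. This implies $q\to\rho$ and $q\log q\to\rho\log\rho$ in $L^1_\loc(U)$. Passing to the limit in \eqref{eq:law1} contradicts item 2 of Theorem~\ref{theo:local}.
\end{proof}

Theorem~\ref{theo:weakstar} leaves room for unbounded solutions that converge as measures. We now remove all boundedness assumptions. For a periodic function of mean zero, we take as its $W^{-1,\infty}(\T)$ norm the supremum norm of its primitive of mean zero.

\begin{theo}[no convergence as measures]\label{theo:measures}
Let $q_0$ be periodic and satisfy Assumption~\ref{ass}. Suppose that there are $y_1<y_2$ with
\begin{equation}\label{eq:contrast}
q_0(y_1)>\sqrt3\,q_0(y_2)\qquad\text{and}\qquad q_0'>\min_\T q_0'\ \text{ on }[y_1,y_2].
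\end{equation}
Then for every $T>T_*$,
\[
\liminf_{\eps\to0}\ \sup_{t\in[0,T]}\|q_\eps(t)-\rho(t)\|_{W^{-1,\infty}(\T)}>0 .
\]
Equivalently, there is no sequence $\eps\to0$ along which $\int\varphi\,q_\eps(t)\to\int\varphi\,\rho(t)$ uniformly on $[0,T]$ for all $\varphi\in C^\infty(\T)$.
\end{theo}
\begin{proof}
The two statements are equivalent because $q\ge0$ and $\rho$ is bounded. Suppose that they fail along some sequence. Convergence of the density determines the flux only up to a function of time,
\[
\kappa(t)\coloneqq\int\big(qW-\rho^2\big)\dd x .
\]
We show that an excess mass flux $\kappa$ produces a flux of $\E$ between $\kappa/(3\rho^2)$ and $\kappa/\rho^2$. Across the drop in \eqref{eq:contrast}, more of $\E$ would then leave than enter. This is impossible, because $\E$ is nonnegative and vanishes in the limit at time $T_*$.

\step{a}{Consequences of convergence} Let $r$ be the primitive of $q-\rho$ of mean zero. Then
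\[
r\to0\ \text{ uniformly},\qquad r_x=q-\rho,\qquad r_t=\kappa+\rho^2-qW .
\]
If $g(t,\cdot)$ is bounded in $BV(\T)$, then $\int g(q-\rho)$ and $\int g(W-\rho)$ tend to zero uniformly in $t$. With \eqref{eq:flux} and the conservation of $\int e$, this gives, uniformly in $t\le T$,
\begin{equation}\label{eq:global}
\kappa(t)=K(t)+o(1),\qquad\int\E(t)=\int\frac1{q_0}-\int\frac1{\rho(t)}+o(1).
\end{equation}
In particular, $\kappa=|\kappa|+o(1)$. The function $\int1/q_0-\int1/\rho(t)$ is continuous and vanishes at $T_*$.

Let $0<\delta<\min\{1,T-T_*\}$; it will be fixed in step (d). Let $\tau=\tau_\eps$ be the largest time in $[T_*,T_*+\delta]$ with $\int_{T_*}^\tau|\kappa|\le1$. In the rest of the proof, double integrals are over $(T_*,\tau)\times\T$. The function $Q_\eps-Mx$ has spatial oscillation at most $M$, and its mean changes by at most $1+\qmax^2$ during $[T_*,\tau]$. Hence \eqref{eq:interaction} with $\Psi=Mx+\text{const}$ gives
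\begin{equation}\label{eq:Pbound}
\iint\big(P+|F_0|\big)\le C .
\end{equation}

We write $a\preceq b$ if $\limsup_{\eps\to0}\iint\theta(a-b)\le0$ for all nonnegative $\theta\in C^2([T_*,T_*+\delta]\times\T)$ supported in $\Omega$. We write $a\simeq b$ if $a\preceq b$ and $b\preceq a$. These relations can be multiplied by positive $C^2$ functions on $\Omega$, such as powers of $\rho$.

Each term of the form $\eps(\,\cdot\,)_x$ in Lemma~\ref{lem:pointwise} is the derivative of a function whose $L^1(\T)$ norm is at most $C\eps\|W\|_\infty$. All these terms are therefore $\simeq0$. Since $r_t\simeq0$, identity \eqref{eq:flux} and Lemma~\ref{lem:d} give
\begin{equation}\label{eq:kkappa}
k\simeq\kappa,\qquad d\preceq C\E .
\end{equation}

\step{b}{A div--curl identity} By \eqref{eq:law2} and \eqref{eq:cross},
\[
(re)_t+(rF)_x=(\kappa+\rho^2)e-2W-2q\log q-\rho F\quad\text{in }\Omega .
\]
We claim that the left-hand side is $\simeq0$. We have $\sup_t\int|re|\to0$, and $\iint|rF_0|\to0$ by \eqref{eq:Pbound}. By \eqref{eq:Fsplit}, it remains to estimate
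\[
\Big|\eps\iint\theta_x\,r\Big(\frac{W\omega}q\Big)_x\Big|=\Big|\eps\iint\big(\theta_{xx}r+\theta_x(q-\rho)\big)\frac{W\omega}q\Big|\le C\eps\|W\|_\infty\iint\Big(1+\frac1q\Big)\to0 .
\]
This proves the claim. On the right-hand side, $W\simeq\rho$ and $q\log q\simeq\eta+\rho\log\rho$. Since $\int_{T_*}^\tau|\kappa|\le1$, we also have $(\kappa+\rho^2)e\simeq(\kappa+\rho^2)(\E+1/\rho)$. We conclude that
\begin{equation}\label{eq:divcurl}
\rho G+2\eta\simeq\frac\kappa\rho+(\kappa+\rho^2)\E .
\end{equation}

\step{c}{Two-sided bound for $G$} We claim that for every $\sigma>0$ there is $L=L(\sigma,\qmin,\qmax)$ with
\begin{equation}\label{eq:twosided}
\Big(\frac1{3\rho^2}-\sigma\Big)\kappa-L\E\ \preceq\ G\ \preceq\ \frac\kappa{\rho^2}+\frac{\kappa\E}\rho+L\E .
\end{equation}
The upper bound follows from \eqref{eq:divcurl} and $\eta\ge0$. For the lower bound we use two elementary inequalities:
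\begin{align}
(1-\omega^2)\frac Wq-1&\ge\frac{W-q}\rho-C(\E+d),\label{eq:el1}\\
2\Big(W\log\frac W\rho-W+\rho\Big)+2W\omega^2+\frac{W^2}\rho\Big(\omega^2-\frac{\omega^4}3\Big)&\le\Big(\frac1{3\rho}+2\sigma\rho\Big)k+C_\sigma d.\label{eq:el2}
\end{align}
Near $(q,W,W\omega)=(\rho,\rho,0)$, inequality \eqref{eq:el1} is Taylor's formula. Elsewhere, its left-hand side is at least $-1$, and $\E+d\ge c(1+W)$.

For \eqref{eq:el2}, note that $\omega^2-\frac13\omega^4\le\frac13(1+\omega^2)$, the difference being $\frac13(1-\omega^2)^2$. For large $W$, the left-hand side is thus at most $W^2(1+\omega^2)/(3\rho)+O(W\log W)$, while $k=W^2(1+\omega^2)+O(W)$. This proves \eqref{eq:el2} when $W$ exceeds a threshold depending on $\sigma$. Below that threshold, the left-hand side is at most $Ck\le C_\sigma d$.

By \eqref{eq:Fsplit}, $G\simeq P+(1-\omega^2)W/q-1-2\log(q/\rho)$. Using \eqref{eq:el1}, \eqref{eq:kkappa} and $\log(q/\rho)\le(q-\rho)/\rho\simeq0$, we get
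\[
P\preceq G+C\E .
\]
Next, insert $2\sqrt{qW\omega^2P}\le\rho P+qW\omega^2/\rho$ into \eqref{eq:entropy}, and apply \eqref{eq:quartic}, \eqref{eq:el2} and \eqref{eq:kkappa}:
\[
2\eta\preceq\rho P+\Big(\frac1{3\rho}+2\sigma\rho\Big)\kappa+C_\sigma\E\preceq\rho G+\Big(\frac1{3\rho}+2\sigma\rho\Big)\kappa+C_\sigma'\E .
\]
Since $\kappa\ge-o(1)$, identity \eqref{eq:divcurl} implies $\kappa/\rho\preceq\rho G+2\eta$. Combining the last two relations and dividing by $2\rho$ gives the lower bound in \eqref{eq:twosided}.

\step{d}{The excess flux vanishes} Put $x_i\coloneqq y_i+2T_*q_0(y_i)$ and $a_i\coloneqq q_0(y_i)^{-2}$. By \eqref{eq:contrast} and Theorem~\ref{theo:local}, we have $x_1<x_2<x_1+1$ and $\{T_*\}\times[x_1,x_2]\subset\Omega$. We can also fix $\sigma>0$ with $a_1+5\sigma\le a_2/3$. Let $\vartheta_i\ge0$ be smooth with integral one and narrow support around $x_i$. Set
\[
\theta_1\coloneqq\vartheta_1\big(x-L(t-T_*)\big),\qquad\theta_2\coloneqq\vartheta_2\big(x+L(t-T_*)\big),\qquad\phi\coloneqq\int_{-\infty}^x(\theta_1-\theta_2)\dd y,
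\]
so that $\phi_t=-L(\theta_1+\theta_2)$. We choose first the supports and then $\delta$ so small that, for $T_*\le t\le T_*+\delta$:
\begin{itemize}
\item $\phi\ge0$, and its support lies in $\Omega$ and is shorter than one period;
\item $|\rho^{-2}-a_i|\le\sigma$ on the support of $\theta_i$;
\item $\int\theta_1\E/\rho\le\sigma+o(1)$, which is possible by \eqref{eq:global}.
\end{itemize}
Test \eqref{eq:relative} with $\phi$. By \eqref{eq:global}, $\int\E(T_*)\to0$. Hence \eqref{eq:twosided} gives
\begin{align*}
0\le\int\phi(\tau)\,\E(\tau)&=\iint\Big(\theta_1(G-L\E)-\theta_2(G+L\E)\Big)+o(1)\\
&\le\Big(a_1+2\sigma-\frac{a_2}3+2\sigma\Big)\int_{T_*}^\tau|\kappa|+o(1)\le-\sigma\int_{T_*}^\tau|\kappa|+o(1).
\end{align*}
Thus $\int_{T_*}^\tau|\kappa|\to0$, and so $\tau=T_*+\delta$ for small $\eps$.

\step{e}{Conclusion} By \eqref{eq:global}, $\int_{T_*}^{T_*+\delta}K\to0$. Integrating \eqref{eq:key} and using \eqref{eq:Pbound}, we find $\int_{T_*}^{T_*+\delta}\Delta=0$. This contradicts item 3 of Theorem~\ref{theo:local}.
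\end{proof}

\begin{rem}[data covered by the theorem]
Condition \eqref{eq:contrast} is open in $C^1(\T)$. It holds for $q_0=1+\frac12\sin2\pi x$, with $y_1$ slightly larger than $\frac12$ and $y_2=\frac34$. It also holds whenever $\max q_0>3\min q_0$ and $q_0'$ has only one minimum point in $\T$. Indeed, that point cuts the arc from a maximum to the next minimum of $q_0$ into at most two pieces. On one of them, $q_0$ drops by a factor larger than $\sqrt3$.
\end{rem}

\subsection{Nonconvergence for a Quadratic Velocity and Compactly Supported Data}\label{sec:quadratic}
Lemma~\ref{lem:laws} is lost when the velocity is not affine. A different mechanism is then available at the edge of a vacuum. A front that advances into vacuum compresses a mass of order $\eps$ exponentially. This mass keeps moving under its own nonlocal velocity, and it can push distant mass before the entropy solution arrives there.

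\begin{theo}[no convergence in distributions]\label{theo:quadratic}
Let $V(w)=w+\beta w^2$ with $\beta>0$. There are $T'>0$ and a nonnegative, compactly supported step function $q_0$ with the following property. Along no sequence $\eps\to0$ do the solutions of
\[
\partial_tq_\eps+\partial_x\big(q_\eps V(\gamma_\eps*q_\eps)\big)=0,\qquad q_\eps(0,\cdot)=q_0,
\]
converge in $\mathcal D'((0,T')\times\R)$ to the entropy solution for the flux $f(s)=sV(s)$, which is uniformly convex on $[0,\infty)$.
\end{theo}
\begin{proof}
The nonlocal solutions are global and given by characteristics \cite{KP17}, since $W$ and $W_x$ are bounded in terms of $\eps$ and the total mass. Rescaling density and time, we may assume $\beta=1$.

\step{a}{Choice of the datum} Let $f^*(v)\coloneqq\sup_{p\ge0}(pv-f(p))$, and define $X(t)>0$ by $tf^*(X(t)/t)=1$. Then $X(t)=t(2p+3p^2)$, where $t(p^2+2p^3)=1$. Hence $X(t)^3/t\to27/4$ as $t\to0$, and $X(t)\sim2\sqrt t$ as $t\to\infty$. For $t_0<\ell<X(t_0)$, set
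\[
\sigma_0\coloneqq2\ell-\sqrt{t_0\ell},\qquad Y_0\coloneqq t_0+2\sqrt{t_0\ell}.
\]
As $t_0\to0$ and $\ell/X(t_0)\to1$, we have $\sigma_0^2/Y_0\to\sqrt{27}>4$. We can therefore fix $t_0$, $\ell$ and $\mu_0$ with $2Y_0^{-1/2}<\mu_0<\sigma_0/Y_0$. Next, fix $T>t_0$ so large that, with $b\coloneqq X(T)+1$,
\begin{equation}\label{eq:choiceT}
\frac{\mu_0}2\int_{t_0}^T\Big(\frac{Y_0}{Y_0+t+2\sqrt{T(b+1)}}\Big)^{1/2}\dd t>b .
\end{equation}
This is possible because the two sides are asymptotic to $\mu_0\sqrt{Y_0T}$ and $2\sqrt T$. Finally, fix $h$ with $\ell+1/h<X(t_0)$, and set
\[
q_0\coloneqq h\,\mathbf 1_{(-1/h,0)}+\mathbf 1_{(b,b+1)},\qquad T'\coloneqq T+1 .
\]
The Hopf--Lax formula $Q(t,x)=\min_y\big(Q_0(y)+tf^*(\frac{x-y}t)\big)$, with $Q_0=\int_0^xq_0$, gives
\begin{equation}\label{eq:signs}
Q(t_0,\ell)<0,\qquad Q(T,x)>0\quad\text{for }x>b .
\end{equation}
For the first inequality, take $y=-1/h$. For the second, use $Q_0\ge-1$ and $x>X(T)$ if $y\le0$, use $f^*(\frac{x-y}T)>0$ if $0\le y\le b$, and use $Q_0(y)>0$ if $y>b$.

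\step{b}{Consequences of convergence} Suppose that a sequence converges. All solutions have the same total mass, so time averages of $Q_\eps\coloneqq-1+\int_{-\infty}^xq$ converge to those of $Q$. Since $Q_\eps$ is nonincreasing in $t$ and $Q$ is continuous, $Q_\eps\to Q$ pointwise on $(0,T')\times\R$.

Let $\xi(t)$ be the characteristic starting at $b$. For $0\le\mu\le\mu_0$, let $x_\mu(t)$ be the characteristic starting at $-\eps\mu/h$, and put $w_\mu(t)\coloneqq W(t,x_\mu(t))$. Along these curves, $Q_\eps$ equals $0$ and $-\eps\mu$, respectively. By \eqref{eq:signs}, for small $\eps$,
\begin{equation}\label{eq:positions}
x_\mu(t_0)\ge\ell,\qquad x_\mu(T)\le\xi(T)\le b+o(1).
\end{equation}
Hence $\int_0^TV(w_\mu)\dd t\le b+1$ and $\int_0^TW(t,\xi(t))^2\dd t\to0$.

For $\mu>0$, define $\Sigma(t,\mu)\coloneqq\eps\log\big(q(t,x_\mu(t))/h\big)$. By \eqref{eq:elliptic}, $\partial_t\Sigma=V'(w_\mu)\big(w_\mu-W_+(t,x_\mu)\big)$. The mass between $x_\mu$ and $\xi$ is $\eps\mu$, so $W_+(t,x_\mu)\le\mu+2W(t,\xi)$. By the Cauchy--Schwarz inequality, uniformly in $\mu$ and $0\le s\le t\le T$,
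\begin{equation}\label{eq:compression}
\Sigma(t,\mu)-\Sigma(s,\mu)\ge\int_s^tV'(w_\mu)(w_\mu-\mu)\dd t'-o(1).
\end{equation}

\step{c}{Concentration at time $t_0$} We have $V'(w)(w-\mu)=2V(w)-\mu-(1+2\mu)w$. Put $A\coloneqq\int_0^{t_0}V(w_\mu)\dd t$. Then $A\ge\ell$ and $\int_0^{t_0}w_\mu\dd t\le\sqrt{t_0A}$, so
\[
\Sigma(t_0,\mu)\ge2A-\mu t_0-(1+2\mu)\sqrt{t_0A}-o(1)\ge\sigma_0-\mu Y_0-o(1).
\]
The middle expression increases with $A\ge\ell$ because $\max\{1,\mu\}\le\sqrt{\ell/t_0}$.

\step{d}{Persistence of the concentration} Set
\[
3\delta\coloneqq\sigma_0-\mu_0Y_0>0,\qquad Y(t)\coloneqq Y_0+\int_{t_0}^tV'(w_0)\dd s,\qquad m(t)\coloneqq\mu_0\sqrt{Y_0/Y(t)} .
\]
We claim that for small $\eps$, $\Sigma(t,\mu)\ge\delta$ whenever $t_0\le t\le T$ and $\mu\le m(t)$. By step (c), this holds at $t_0$ with $2\delta$ in place of $\delta$.

As long as the claim holds, the mass $\eps m(t)$ lies within distance $\eps\mu_0h^{-1}\exp(-\delta/\eps)$ of $x_0(t)$. Therefore $w_0\ge(1-o(1))\,m(t)/2$. Since $|\eps W_x|\le W$, we also have $w_\mu=(1+o(1))w_0$ for $\mu\le m(t)$. The function $m$ decreases, so \eqref{eq:compression} gives, for $\mu\le m(t)$,
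\[
\Sigma(t,\mu)\ge\sigma_0-\mu Y_0+\int_{t_0}^t\Big(\frac{m(s)}2-\mu\Big)Y'(s)\dd s-o(1)=3\delta+\big(m(t)-\mu\big)Y(t)-o(1)\ge2\delta .
\]
The claim follows by continuity. Consequently,
\[
x_0(T)\ge\int_{t_0}^Tw_0\dd t\ge(1-o(1))\int_{t_0}^T\frac{m(t)}2\dd t .
\]
Since $Y(t)\le Y_0+t+2\sqrt{T(b+1)}$, this and \eqref{eq:choiceT} contradict \eqref{eq:positions}.
\end{proof}

\section{Size of the Flux Defect}\label{sec:gap}
We return to \eqref{eq:nonlocal} with a periodic datum satisfying Assumption~\ref{ass}; condition \eqref{eq:contrast} is not needed. We estimate
\[
D_\eps(T)\coloneqq\int_0^T\!\!\int\big(q_\eps W_\eps-\rho^2\big)\dd x\dd t=\int(Q-Q_\eps)(T,x)\dd x .
\]
First, one of the two Hamilton--Jacobi inequalities survives without monotonicity.

\begin{lem}[subsolution property]\label{lem:sub}
For every $T>0$, $Q_\eps\le Q+o(1)$ uniformly on $[0,T]\times\R$.
\end{lem}
\begin{proof}
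Let $0\le\varphi\in C_c^\infty((-\sigma,0))$ have integral one. Then $U\coloneqq\varphi*Q_\eps\ge Q_\eps$. We have $\eps^2\int W^2\le C\eps$, and $U_x=\varphi*W+O(\eps^2)$ is bounded. By \eqref{eq:flux} and Jensen's inequality,
\[
U_t=-\varphi*(qW)\le-(\varphi*W)^2+\tfrac{\eps^2}2\varphi''*W^2\le-U_x^2+C_\varphi\eps .
\]
Integrating along the segment from $(0,y)$ to $(t,x)$ gives
\[
U(t,x)\le Q_0(y)+\qmax\sigma+\frac{(x-y)^2}{4t}+C_\varphi\eps t .
\]
Minimize over $y$, and let $\eps\to0$ and then $\sigma\to0$.
\end{proof}

\begin{theo}[flux defect of the symmetric approximation]\label{theo:gap}
Let $q_0$ be periodic and satisfy Assumption~\ref{ass}. There are $c,C>0$, depending only on $q_0$, such that the following holds.
\begin{enumerate}
\item If $T<T_*$, then $\sup_{t\le T}\big(\|q_\eps-\rho\|_{L^1(\T)}+\|q_\eps W_\eps-\rho^2\|_{L^1(\T)}\big)=O(\eps)$.
\item If $T>T_*$, then
\[
\liminf_{\eps\to0}D_\eps(T)\ge c\,\Delta(T)^4>0 .
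\]
In particular, no subsequence of $Q_\eps(T,\cdot)$ converges in distributions to $Q(T,\cdot)$, and no subsequence of $q_\eps W_\eps$ converges to $\rho^2$ in $\mathcal D'((0,T)\times\T)$.
\item $D_\eps(T)\ge cT-C$ for all $T\ge1$ and all $\eps\in(0,1]$.
\end{enumerate}
\end{theo}
\begin{proof}
\step{a}{Before the shock} Item 1 is the periodic counterpart of Zumbrun's result \cite{Zumbrun}, and we include a short proof. Let $u\coloneqq q-\rho$, $H(t)\coloneqq\int\eta$ and $g\coloneqq\gamma_\eps*\rho-\rho=O(\eps^2)$. Then
\begin{equation}\label{eq:expand}
qW-\rho^2=\rho u+\rho\,\gamma_\eps*u+u\,\gamma_\eps*u+qg .
\end{equation}
Since $\int q\log q$ is constant,
\[
H'=\int q(2\rho-W)\frac{\rho_x}\rho=\int u\,(\rho_x-\gamma_\eps*\rho_x)-\int\frac{\rho_x}\rho\big(u\,\gamma_\eps*u+qg\big).
\]
Pinsker's inequality gives $\|u\|_{L^1}^2\le CH$. Moreover, $\int_{\{|u|\le1\}}u^2+\int_{\{|u|>1\}}|u|\le CH$. The periodized kernel is positive definite and bounded by $C/\eps$, so
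\[
\int|u|\,\gamma_\eps*|u|\le C\big(H+H^2/\eps\big).
\]
Thus $H'\le C_T(H+H^2/\eps+\eps^2)$ with $H(0)=0$, and $H=O(\eps^2)$ on $[0,T]$. Item 1 now follows from \eqref{eq:expand}.

\step{b}{After the shock} Let $0<\delta\le\min\{1,T\}$, and suppose that $D_\eps(T)\le\delta^2$ along a sequence $\eps\to0$. We show that
\begin{equation}\label{eq:claim}
\Delta(T)\le C_1\sqrt\delta,
\end{equation}
with $C_1$ depending only on $q_0$. All estimates below hold for sufficiently small $\eps$ in the sequence.

Put $S\coloneqq Q-Q_\eps$ and $I\coloneqq[T-\delta,T]$. We have $S\ge-o(1)$ by Lemma~\ref{lem:sub}, as well as $S_x\le\qmax$ and $S_t\ge-\qmax^2$. Integrating $S(T,x-y)\ge S(T,x)-\qmax y$ over $y\in(0,\delta)$ gives $S(T,x)\le C\delta$. Hence $|S|\le C\delta$ on $I\times\T$. By \eqref{eq:flux} and the $BV$ bound on $\rho$, for $t\in I$,
\[
K(t)=D_\eps'(t)+2\int\rho\,(\rho-\gamma_\eps*\rho)+2\int(\gamma_\eps*\rho)\,S_x\le D_\eps'(t)+C\eps+C\delta .
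\]
Since $D_\eps(T-\delta)\ge-o(1)$, we get $\int_IK\le C\delta^2$.

Let $\Psi$ be a mollification of $Q(T,\cdot)$ at scale $\delta$. Then $|Q_\eps-\Psi|\le C\delta$ on $I\times\R$, so \eqref{eq:interaction} gives $\int_I\int P\le C\delta$. Integrating \eqref{eq:key} over $I$ yields $\int_I\Delta\le C\delta^{3/2}$. As $\Delta$ is Lipschitz, \eqref{eq:claim} follows.

We have $\Delta(T)\le C\min\{1,T\}$. After enlarging $C_1$, the value $\delta=(\Delta(T)/(2C_1))^2$ is therefore admissible, and it violates \eqref{eq:claim}. This proves the inequality in item 2, and with it the statement about $Q_\eps$.

Suppose now that $qW\to\rho^2$ in $\mathcal D'((0,T)\times\T)$ along a sequence. Since $qW\ge0$, we get $D_\eps(t_2)-D_\eps(t_1)\to0$ for $0<t_1<T_*<t_2<T$. This contradicts item 1 at $t_1$ and the inequality at $t_2$.

\step{c}{Large times} Replace $\rho$ by $M$ in the definition of $k$. By \eqref{eq:flux}, $K(t)=\int qW-M^2$. Let $\bar K$ be the mean of $K$ over $(0,T)$. On $[0,T]\times\R$ we have $|Q_\eps-Mx|\le C+T(M^2+\bar K)$. Hence \eqref{eq:interaction} with $\Psi=Mx$ gives $\frac1T\int_0^T\int P\le C(1+\bar K)$. Averaging \eqref{eq:key} in time, we find
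\[
0<\int q_0\log q_0-M\log M\le C\big(\bar K+\bar K^{1/2}\big),
\]
so $\bar K\ge c$. By Theorem~\ref{theo:local}, $\int_0^\infty\!\int(\rho-M)^2\le C$. Therefore
\[
D_\eps(T)=T\bar K-\int_0^T\!\!\int(\rho-M)^2\ge cT-C .\qedhere
\]
\end{proof}

\begin{rem}[sequences of smooth kernels]
The characteristics of \eqref{eq:nonlocal} solve
\[
\partial_tX(t,y)=\int_\R\gamma_\eps\big(X(t,y)-X(t,y')\big)\,q_0(y')\dd y' ,
\]
and $Q_\eps(t,X(t,y))=Q_0(y)$. For fixed $\eps$ and periodic data, Gronwall's lemma shows that $X$, and hence $Q_\eps$, depends continuously on the periodized kernel in the supremum norm. By a diagonal choice, the lower bounds in Theorem~\ref{theo:measures} and in item 2 of Theorem~\ref{theo:gap} also hold along a sequence of even, nonnegative $C_c^\infty$ kernels converging to $\delta_0$. These kernels are not rescalings of a single profile.
\end{rem}

\begin{rem}[scope of the results]\label{rem:scope}
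The conservation law \eqref{eq:law2} relies on the exponential kernel. We prove nothing about the rescalings of other even kernels, and we do not identify the limit after $T_*$. For the affine velocity, three possibilities are not excluded for solutions with unbounded $W_\eps$:
\begin{itemize}
\item convergence of the density alone for periodic data that violate \eqref{eq:contrast};
\item convergence of the density alone in space-time distributions, without uniformity in time;
\item convergence in distributions for nonperiodic data.
\end{itemize}
In the first two cases, Theorem~\ref{theo:gap} shows that the flux would still fail to converge to $\rho^2$.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{ACT} P.~Amorim, R.~M.~Colombo, A.~Teixeira, On the numerical integration of scalar nonlocal conservation laws, \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).
\bibitem{BS} A.~Bressan, W.~Shen, On traffic flow with nonlocal flux: a relaxation representation, \emph{Arch. Ration. Mech. Anal.} 237 (2020).
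\bibitem{CCDKP} G.~M.~Coclite, J.-M.~Coron, N.~De~Nitti, A.~Keimer, L.~Pflug, A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels, \emph{Ann. Inst. H. Poincar\'e C} 40 (2023); arXiv:2012.13203.
\bibitem{CDH} G.~M.~Coclite, N.~De~Nitti, K.~Huang, Singular limit for a class of nonlocal conservation laws via compensated compactness, arXiv:2511.15631.
\bibitem{CCGS} M.~Colombo, G.~Crippa, M.~Graff, L.~V.~Spinolo, On the role of numerical viscosity in the study of the local limit of nonlocal conservation laws, \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021); arXiv:1902.07513.
\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, L.~V.~Spinolo, Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate, \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{CCS} M.~Colombo, G.~Crippa, L.~V.~Spinolo, On the singular local limit for conservation laws with nonlocal fluxes, \emph{Arch. Ration. Mech. Anal.} 233 (2019); arXiv:1710.04547.
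\bibitem{Dafermos} C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{DHH} A.~Degasperis, D.~D.~Holm, A.~N.~W.~Hone, Integrable and non-integrable equations with peakons, in \emph{Nonlinear Physics: Theory and Experiment II}, World Scientific, 2003.
\bibitem{FGKP} J.~Friedrich, S.~G\"ottlich, A.~Keimer, L.~Pflug, Conservation laws with nonlocal velocity: the singular limit problem, \emph{SIAM J. Appl. Math.} 84 (2024); arXiv:2210.12141.
\bibitem{HS} D.~D.~Holm, M.~F.~Staley, Wave structure and nonlinear balances in a family of evolutionary PDEs, \emph{SIAM J. Appl. Dyn. Syst.} 2 (2003).
\bibitem{KP17} A.~Keimer, L.~Pflug, Existence, uniqueness and regularity results on nonlocal balance laws, \emph{J. Differential Equations} 263 (2017).
\bibitem{KP23} A.~Keimer, L.~Pflug, On the singular limit problem for nonlocal conservation laws: a general approximation result for kernels with fixed support, arXiv:2310.09041.
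\bibitem{KP26} A.~Keimer, L.~Pflug, Nonlocal approximation principle for entropy solutions of scalar conservation laws, arXiv:2605.00635.
\bibitem{Lax} P.~D.~Lax, On dispersive difference schemes, \emph{Physica D} 18 (1986).
\bibitem{LL} P.~D.~Lax, C.~D.~Levermore, The small dispersion limit of the Korteweg--de Vries equation I--III, \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{Tartar} L.~Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, 1979.
\bibitem{Zumbrun} K.~Zumbrun, On a nonlocal dispersive equation modeling particle suspensions, \emph{Quart. Appl. Math.} 57 (1999).
\end{thebibliography}

\end{document}
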